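\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\set}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\pf}{{\em Proof.\/}\ }
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{The eigenvalue region of GKK $\tau$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines which complex numbers are eigenvalues of GKK
$\tau$-matrices of a given order. Holtz~\cite{Ho1,Ho2} showed that such
matrices can be unstable, with examples of order $44$ and higher. The answer
obtained here, for every order $n\ge4$, is the open sector
\[
W_n:=\Big\{\lambda\in\C\setminus\{0\}:\ |\arg\lambda|<\pi-\frac{\pi}{n-2}\Big\}.
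\]
The region is the same for GKK matrices, for nonsingular $\tau$-matrices, and
for strict GKK $\tau$-matrices. In particular, instability first occurs in
order $5$.

Sections 2 and 3 fix the terminology, and Section 4 reviews the conjectures
and the questions that remained after their disproof. Section 5 constructs
strict GKK $\tau$-matrices with any prescribed eigenvalue in $W_n$. Section 6
proves that no other eigenvalues occur and concludes with the main result,
Theorem 1. Section 7 shows that Varga's and Newton's inequalities both fail
in order $4$.

Section 8 concerns the least dispersal $d(n)$ up to which sign symmetry forces
a $P$-matrix of order $n$ to be stable. It is shown that $d(n)$ grows linearly
with $n$ (Theorem 2). The constants in the upper and lower bounds do not
match, and this gap is among the open problems listed in Section 9.

\section{Notation}

Write $\set n:=\{1,\dots,n\}$. The cardinality of an index set $\alpha$ is
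$\#\alpha$, and $\alpha j$ or $j\alpha$ abbreviates $\alpha\cup\{j\}$. The
submatrix of $A=(a(i,j))$ with rows $\alpha$ and columns $\beta$, both in
increasing order, is $A(\alpha,\beta)$, and its determinant is
$A[\alpha,\beta]$. Further, $A(\alpha):=A(\alpha,\alpha)$,
$A[\alpha]:=A[\alpha,\alpha]$, $A[\emptyset]:=1$, and
$A_\lambda:=A-\lambda I$. The least real eigenvalue of $A$ is $l(A)$, with
$l(A):=\infty$ if there is none. The vector of ones is $\one$ and the unit
vectors are $e_r$. The function $\arg$ takes values in $(-\pi,\pi]$.

\section{Basic matrix notions}

Matrices are complex unless stated otherwise. A matrix is {\em stable\/} if
all its eigenvalues have positive real part. It is a {\em $P$-matrix\/} if all
its principal minors are positive.

The {\em dispersal\/} of a pair $\alpha,\beta$ with $\#\alpha=\#\beta$ is
$\#(\alpha\setminus\beta)$. Call $A$ {\em sign-symmetric up to dispersal
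$d$\/} if
\[
A[\alpha,\beta]\,A[\beta,\alpha]\ge0
\]
for all pairs of dispersal at most $d$, and {\em sign-symmetric\/} if this
holds for all pairs. A {\em GKK matrix\/} is a $P$-matrix that is
sign-symmetric up to dispersal $1$. It is {\em strict\/} if all the products
of dispersal $1$ are positive.

An {\em $\omega$-matrix\/} satisfies $l(A(\alpha))\le l(A(\beta))<\infty$
whenever $\emptyset\ne\beta\subseteq\alpha$. A {\em $\tau$-matrix\/} is an
$\omega$-matrix with $l(A)\ge0$.

If $A(\alpha)$ is invertible and $i,j\notin\alpha$, let
\[
s_\alpha(i,j):=a(i,j)-A(i,\alpha)A(\alpha)^{-1}A(\alpha,j)
\]
be the $(i,j)$ entry of the Schur complement. Then
$A[\alpha j]=A[\alpha]s_\alpha(j,j)$ and
$A[\alpha i,\alpha j]=\pm A[\alpha]s_\alpha(i,j)$. For $i\ne j$, Sylvester's
identity reads
\begin{equation}\label{syl}
A[\alpha i,\alpha j]\,A[\alpha j,\alpha i]
=A[\alpha]^2s_\alpha(i,j)s_\alpha(j,i)
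=A[\alpha i]A[\alpha j]-A[\alpha]A[\alpha ij].
\end{equation}

An {\em $M$-matrix\/} is a real $P$-matrix $M$ with nonpositive off-diagonal
entries. The following facts are standard~\cite{BP}: $M$ is a $\tau$-matrix,
$M_\lambda$ is an $M$-matrix for $\lambda<l(M)$, and $M(\alpha)^{-1}$ is
entrywise nonnegative. The last fact gives
\begin{equation}\label{mm}
s_\alpha(i,j)\le m(i,j)\qquad\text{for every $M$-matrix $M=(m(i,j))$}.
\end{equation}

\section{The stability conjectures and the remaining questions}

GKK matrices and $\tau$-matrices arose from Taussky's request~\cite{TT} for a
common treatment of several classes of matrices with positivity properties.
Positive definite matrices, nonsingular totally nonnegative matrices and
$M$-matrices belong to both classes and are stable. Stability was therefore
proposed for GKK matrices by Carlson~\cite{C2}, for nonsingular
$\tau$-matrices by Engel and Schneider~\cite{ES}, and for the intersection of
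the two classes by Hershkowitz~\cite{He}. Varga~\cite{V} conjectured that
$\tau$-matrices of order $n$ satisfy the stronger inequality
\begin{equation}\label{varga}
|\arg(\lambda-l(A))|\le\frac\pi2-\frac\pi n
\qquad\text{for all eigenvalues }\lambda\ne l(A).
\end{equation}
Orders up to $4$ were studied in~\cite{C2,HB,M}. Three general results form
the background for what follows.

\stmt{Theorem (Gantmacher, Krein~\cite{GK}, and Carlson~\cite{C1})}{A
$P$-matrix is GKK if and only if, for all $\alpha$ and $\beta$,
\begin{equation}\label{hf}
A[\alpha\cup\beta]\,A[\alpha\cap\beta]\le A[\alpha]\,A[\beta].
\end{equation}}

\stmt{Theorem (Kellogg~\cite{Ke})}{The eigenvalues of a $P$-matrix of order
$n\ge2$ satisfy $|\arg\lambda|<\pi-\pi/n$.}

\stmt{Theorem (Carlson~\cite{C2})}{Every sign-symmetric $P$-matrix is stable.}

Holtz~\cite{Ho1,Ho2} refuted all four conjectures with Toeplitz Hessenberg
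matrices of order $2k+2$, $k>20$. The thesis~\cite{Ho2} also reports numerical
evidence of instability in order $28$ and studies the limiting spectra of this
family. These matrices are not strict GKK. The following questions were then
raised in~\cite{Ho2} and by Holtz and Schneider~\cite{HS}; the numbering is
that of~\cite{HS}.
\begin{description}
\item[\rm 1a.] Does strictness restore stability?
\item[\rm 2.] Up to which dispersal must sign symmetry be assumed in Carlson's
theorem, and does the answer depend on the order?
\item[\rm 3.] Up to which order do stability and~(\ref{varga}) hold in these
classes?
\item[\rm 5.] Do GKK $\tau$-matrices, or at least the stable ones, satisfy
Newton's inequalities?
\end{description}
Holtz~\cite{Ho3} proved Newton's inequalities for $M$-matrices. No other
progress on these four questions is known to the present author.

\section{Counterexample}

The idea is to border a matrix that is essentially positive definite in such a
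way that the Schur complement of the new corner entry is an $M$-matrix with
small diagonal.

Let $n\ge4$, $m:=n-1$, $t\in(0,1)$, $\eps\in[0,1-t)$ and $c>0$. Define $B$ of
order $m$ by
\[
b(i,j):=\begin{cases}1&\text{if }i=j,\\ 1-t-\eps&\text{if }i<j,\\
(1-t-\eps)\,\eps^{\,i-j}&\text{if }i>j,\end{cases}
\]
and put
\[
M:=B-(1-t)\one\one^T,\qquad
A=A_{n,t,\eps,c}:=\begin{pmatrix}c&c\one^T\\(1-t)\one&B\end{pmatrix}.
\]
The rows and columns of $A$ are indexed by $0,1,\dots,m$. For
$\alpha,\beta\subseteq\set m$ of equal size,
\begin{equation}\label{minors}
A[\alpha,\beta]=B[\alpha,\beta],\qquad
A[0\alpha,0\beta]=c\,M[\alpha,\beta].
\end{equation}
Since a determinant is linear in its first row, also
\begin{equation}\label{char}
p_\alpha(\lambda):=A_\lambda[0\alpha]
=c\,M_\lambda[\alpha]-\lambda\,B_\lambda[\alpha].
\end{equation}

\subsection{Four properties of $B$ and $M$}

There is $\eps_0>0$, depending on $n$ and $t$ but not on $c$, such that the
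following hold for $0\le\eps<\eps_0$ and all $\alpha\subseteq\set m$.
\begin{enumerate}
\item[(i)] $M$ is an $M$-matrix with diagonal entries $t$. If $\eps>0$, its
off-diagonal entries are negative.
\item[(ii)] For $0\le\lambda\le t$, one has $B_\lambda[\alpha]>0$, and
$B_\lambda[\alpha j]>(t-\lambda)B_\lambda[\alpha]$ for each $j\notin\alpha$.
\item[(iii)] $B[\alpha i,\alpha j]\ne0$ whenever $i<j$ and $i,j\notin\alpha$.
\item[(iv)] If $\eps>0$, then $B$ is diagonally similar to a real symmetric
matrix.
\end{enumerate}

The signs of the entries in (i) are clear from the definition. For (iv), take
$D:=\diag(\eps^{j/2})$. The off-diagonal entries of $D^{-1}BD$ are
$(1-t-\eps)\eps^{|i-j|/2}$.

The remaining assertions are open conditions, so it is enough to check them at
$\eps=0$. There $M$ is lower triangular with diagonal $t$, and $B$ is upper
triangular with diagonal $1$. This gives (i) and (ii). For (iii), expand
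$B(\alpha)^{-1}$ in its finite Neumann series. If $k$ elements of $\alpha$ lie
between $i$ and $j$, the result is
\[
s_\alpha(i,j)=\sum_{h=0}^k\binom kh(-1)^h(1-t)^{h+1}=(1-t)t^k\ne0 .
\]

From now on, $0\le\eps<\eps_0$.

\subsection{$A_{n,t,\eps,c}$ are strict GKK}

By (\ref{minors}), (i) and (ii), $A$ is a $P$-matrix. Let $\eps>0$ and
$\alpha\subseteq\set m$. The products of dispersal $1$ are of three kinds,
according to the position of the index $0$.

If $0$ belongs to neither index set, the product is
$B[\alpha i,\alpha j]B[\alpha j,\alpha i]$. Such products are invariant under
diagonal similarity. By (iv) and (iii), this one is the square of a nonzero
real number.

If $0$ belongs to both sets, the product is
$c^2M[\alpha i,\alpha j]M[\alpha j,\alpha i]$. It is positive by (\ref{syl}),
(\ref{mm}) and (i).

If $0$ belongs to exactly one set, then by (\ref{syl}) the product equals
\[
c\,\big(M[\alpha]B[\alpha j]-B[\alpha]M[\alpha j]\big).
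\]
This is positive, because $M[\alpha j]\le tM[\alpha]$ by (\ref{mm}), while
$B[\alpha j]>tB[\alpha]$ by (ii).

Letting $\eps\to0$ covers the remaining case of the following statement.

\stmt{Proposition 1}{$A_{n,t,\eps,c}$ is GKK, and it is strict GKK if
$\eps>0$.\done}

\subsection{$A_{n,t,\eps,c}$ are $\tau$-matrices}

It suffices to show that $l$ is finite on principal submatrices and does not
increase when one index is added. Positivity of $l(A)$ then follows because
$A$ is a $P$-matrix.

For principal submatrices of $B$, the claim follows from (iv) and Cauchy
interlacing if $\eps>0$. If $\eps=0$, then $l(B(\alpha))=1$ for all
$\alpha\ne\emptyset$. In both cases $l(B(\alpha))>t$ by (ii).

Put $l_\alpha:=l(A(0\alpha))$, so that $l_\emptyset=c$. For
$\alpha\ne\emptyset$, put $\mu_\alpha:=l(M(\alpha))\in(0,t]$. The polynomial
$p_\alpha$ is positive on $(-\infty,0]$, and $p_\alpha(\mu_\alpha)<0$ by
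(\ref{char}) and (ii). Hence
\[
0<l_\alpha<\mu_\alpha\le t<l(B(\alpha)).
\]
This settles the addition of the index $0$.

It remains to prove $l_{\alpha j}\le l_\alpha$ for $j\notin\alpha$. If
$l_\alpha\ge\mu_{\alpha j}$, this follows from $l_{\alpha j}<\mu_{\alpha j}$.
Otherwise take $\lambda:=l_\alpha$, so that $0<\lambda<\mu_{\alpha j}\le t$.
Then $M_\lambda(\alpha j)$ is an $M$-matrix, and (\ref{mm}) gives
$M_\lambda[\alpha j]\le(t-\lambda)M_\lambda[\alpha]$. Together with (ii), this
yields
\[
p_{\alpha j}(\lambda)<(t-\lambda)\,p_\alpha(\lambda)=0 .
\]
So $p_{\alpha j}$ has a zero in $(0,l_\alpha)$, as required.

\stmt{Proposition 2}{$A_{n,t,\eps,c}$ is a nonsingular $\tau$-matrix.\done}

\subsection{Every point of $W_n$ is an eigenvalue}

Fix $\theta$ with $\pi/(n-2)<\theta<\pi$, and let $z=re^{i\theta}$ with $r>0$.
If
\[
R(z):=\frac{\det(M+zI)}{z\det(B+zI)}
\]
is a negative real number, then by (\ref{char}) the choice $c:=-1/R(z)$ makes
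$-z$ an eigenvalue of $A$.

For $\eps=0$, one has $R(z)=(t+z)^m/(z(1+z)^m)$. A continuous argument of $R$
along the ray is
\[
\Phi(r):=m\arg(t+z)-m\arg(1+z)-\theta .
\]
Since $(m-1)\theta>\pi$, there is a small $r_1>0$ with
$(m-1)\theta-m\arg(1+r_1e^{i\theta})>\pi$. Fix $t$ so small that
$\Phi(r_1)>\pi$. As $r\to\infty$, $\Phi(r)$ tends to $-\theta$, so
$\Phi(r_2)<\pi$ for some $r_2>r_1$.

For small $\eps>0$, the function $R$ still has no zeros or poles on the segment
$r_1\le r\le r_2$, and it has a continuous argument there that is uniformly
close to $\Phi$. That argument takes the value $\pi$. Since $\eps_0$ does not
depend on $c$, Propositions 1 and 2 apply to the resulting matrix.

This matrix is real, so its nonreal eigenvalues come in conjugate pairs. It
also has the positive eigenvalue $l(A)$. Multiplying it by positive scalars
gives the following.

\stmt{Proposition 3}{For $n\ge4$, each point of $W_n$ is an eigenvalue of a
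real strict GKK $\tau$-matrix of order $n$.\done}

\subsection{Numerics}

The choice $n=5$, $t=1/36$, $\eps=0$, $c=216$ gives the GKK $\tau$-matrix
\[
36A=\begin{pmatrix}
7776&7776&7776&7776&7776\\
35&36&35&35&35\\
35&0&36&35&35\\
35&0&0&36&35\\
35&0&0&0&36\end{pmatrix}.
\]
Its instability can be checked by hand. By (\ref{char}),
\[
\det(6A+sI)=s(6+s)^4+(1+6s)^4=(s+1)(s^4+1319s^3-239s^2+1319s+1).
\]
The quartic factor has a negative coefficient, so it has a zero with positive
real part. The corresponding eigenvalues of $36A$ are approximately
$-0.548\pm5.975\,i$.

\section{The forbidden wedge}

Kellogg's theorem uses only the signs of the sums
\[
E_k:=\sum_{\#\alpha=k}A[\alpha],\qquad\text{which satisfy}\qquad
\det(I+zA)=\sum_{k=0}^nE_kz^k .
\]
More can be said if the principal minors are nonnegative and obey Fischer's
inequality
\begin{equation}\label{fischer}
A[\alpha\cup\beta]\le A[\alpha]A[\beta]\qquad\text{whenever }
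\alpha\cap\beta=\emptyset .
\end{equation}
Summing (\ref{fischer}) over all disjoint pairs of sizes $j$ and $k$ gives
\begin{equation}\label{sub}
\binom{j+k}{j}E_{j+k}\le E_jE_k\qquad(j+k\le n).
\end{equation}

\stmt{Proposition 4}{Let $n\ge4$, and let $E_0=1,E_1,\dots,E_n$ be nonnegative
numbers that satisfy (\ref{sub}) and $E_n\le1$. Then
$\sum_kE_ke^{ik\theta}\ne0$ for $|\theta|\le\pi/(n-2)$.}

\pf Suppose that the sum vanishes. One may assume $\theta>0$. Also $E_1>0$,
since otherwise (\ref{sub}) forces $E_k=0$ for all $k\ge1$. Put
$s_k:=\sin k\theta/\sin\theta$. Then
\[
s_k\ge1\quad(1\le k\le n-3),\qquad s_{n-2}\ge0,\qquad s_{n-1}\ge-1,\qquad
s_n\ge-2 .
\]
The last two bounds follow from $s_{k+1}=s_k\cos\theta+\cos k\theta$ and
$\theta\le\pi/2$. The imaginary parts of $e^{-i\theta}$ times the sum and of
the sum itself give $\sum E_ks_{k-1}=0$ and $\sum E_ks_k=0$. Therefore
\begin{equation}\label{two}
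E_2+\dots+E_{n-2}\le1+E_n,\qquad E_1\le E_{n-1}+2E_n .
\end{equation}

Let $\mu:=\max\{E_2,E_{n-2}\}$. The first inequality in (\ref{two}) shows that
$\mu\le1+E_n\le2$. By (\ref{sub}), $E_n\le\mu^2/6\le\mu/3$. Hence
$\mu\le1+\mu/3$, that is, $\mu\le3/2$. Three more applications of (\ref{sub})
give
\[
E_{n-1}\le\frac{E_1\mu}{3}\le\frac{E_1}2,\qquad
E_2^2\le\frac32\cdot\frac{E_1^2}2<E_1^2,\qquad
2E_n\le\frac{E_2\mu}{3}\le\frac{E_2}2<\frac{E_1}2 .
\]
Thus $E_{n-1}+2E_n<E_1$, contrary to the second inequality in
(\ref{two}).\done

\medskip
For GKK matrices, (\ref{fischer}) is a special case of (\ref{hf}). For
$\tau$-matrices it is due to Engel and Schneider; a proof is included for
completeness.

\stmt{Lemma (Engel and Schneider~\cite{ES})}{The principal minors of a
$\tau$-matrix are nonnegative and satisfy (\ref{fischer}).}

\pf The minors are real by induction on $\#\alpha$. Indeed, all nonconstant
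coefficients of the polynomial $A_\lambda[\alpha]$ are then real, and the
polynomial has a real zero. It is positive to the left of $l(A(\alpha))\ge0$,
so $A[\alpha]\ge0$.

Now use induction on $\#\alpha+\#\beta$ to prove (\ref{fischer}), which is
trivial if either set is empty. Let $\lambda_0:=l(A(\alpha\cup\beta))\ge0$ and
\[
F(\lambda):=A_\lambda[\alpha]A_\lambda[\beta]-A_\lambda[\alpha\cup\beta].
\]
For $\lambda\le\lambda_0$, the matrix $A_\lambda(\alpha\cup\beta)$ is a
$\tau$-matrix. In particular, $F(\lambda_0)\ge0$. The derivative
$-F'(\lambda)$ is the sum of the analogous differences with one index deleted
from $\alpha$ or from $\beta$, so it is nonnegative for $\lambda\le\lambda_0$.
Hence $F(0)\ge F(\lambda_0)\ge0$.\done

\medskip
Let $A$ be a GKK matrix of order $n\ge4$, and suppose it has an eigenvalue
$\lambda\notin W_n$. Scale $A$ so that $|\lambda|=1$. By Jacobi's identity,
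$A^{-1}[\alpha]=A[\set n\setminus\alpha]/\det A$, so $A^{-1}$ also satisfies
(\ref{hf}). It has the eigenvalue $\bar\lambda\notin W_n$. One may therefore
assume $E_n=\det A\le1$. But $z:=-1/\lambda$ is a zero of $\det(I+zA)$ with
$|z|=1$ and $|\arg z|\le\pi/(n-2)$, which contradicts Proposition 4.

If $A$ is an $\omega$-matrix, then $A-l(A)I$ is a $\tau$-matrix with $E_n=0$,
and so are its positive multiples. By the Lemma and Proposition 4, its nonzero
eigenvalues lie in $W_n$. Finally, adding a positive number maps
$W_n\cup\{0\}$ into $W_n$. Combined with Proposition 3, this proves the main
result.

\stmt{Theorem 1}{Let $n\ge4$. For each of the classes
\begin{center}
GKK matrices,\quad nonsingular $\tau$-matrices,\quad real strict GKK
$\tau$-matrices,
\end{center}
the set of all eigenvalues of its members of order $n$ is exactly $W_n$.
Moreover, every $\omega$-matrix of order $n$ satisfies
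\begin{equation}\label{true}
|\arg(\lambda-l(A))|<\pi-\frac{\pi}{n-2}
\qquad\text{for all eigenvalues }\lambda\ne l(A),
\end{equation}
and this angle cannot be decreased.\done}

The set $W_4$ is the open right half plane, and a matrix $A$ of smaller order
can be replaced by $\diag(A,I)$. So the theorem recovers stability in orders up
to $4$, and it answers question 1a and the first part of question 3.

\stmt{Corollary}{In each of the three classes, all matrices of order $n$ are
stable if and only if $n\le4$.\done}

\section{More on the counterexample matrices}

\subsection{Varga's inequality fails in order $4$}

Inequality (\ref{varga}) is known for $n=3$~\cite{HB}. By Theorem 1, it fails
for strict GKK $\tau$-matrices of every order $n\ge4$, and (\ref{true}) is its
sharp replacement. This answers the second part of question 3.

In~\cite{Ho2,HS}, the case $n=4$ of (\ref{varga}) is reported as a theorem of
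Mehrmann~\cite{M}. The present author could not consult~\cite{M}, but the
statement as reported is false. Here is a direct check, obtained by setting
$t=\eps=0$:
\[
A=\begin{pmatrix}c&c&c&c\\1&1&1&1\\1&0&1&1\\1&0&0&1\end{pmatrix},
\qquad c=\frac{27}{16}.
\]
All principal minors are nonnegative. A principal submatrix that contains the
first index and some other index has two proportional rows, so $l=0$ for it.
The other principal submatrices are triangular, with $l=1$ or $l=c$. Thus $A$
is a $\tau$-matrix with $l(A)=0$. Its characteristic polynomial is
\[
\lambda\big((\lambda-1)^3-c\lambda^2\big)
=\lambda(\lambda-4)\Big(\lambda^2-\frac{11}{16}\lambda+\frac14\Big).
\]
The eigenvalue $(11+i\sqrt{135})/32$ has argument greater than $\pi/4$.

\subsection{Newton's inequalities fail in order $4$}

Newton's inequalities are $N_k^2\ge N_{k-1}N_{k+1}$, where
$N_k:=E_k/\binom nk$. For set functions that satisfy (\ref{hf}) but are not
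required to come from a matrix, they are known to fail~\cite{BBL}.

At $t=\eps=0$, one has $\det(I+zA)=(1+z)^{n-1}+cz$. For $n\ge4$, the numbers
$N_2$ and $N_3$ are then positive and independent of $c$, while $N_1\to\infty$
as $c\to\infty$. Fix $c$ with $N_2^2<N_1N_3$. This inequality persists for
small $t>0$ and sufficiently small $\eps>0$, which answers question 5.

\stmt{Proposition 5}{For each $n\ge4$, some strict GKK $\tau$-matrix of order
$n$ violates Newton's inequalities. For $n=4$, this matrix is stable.\done}

\section{Dispersal}

Let $d(n)$ be the least $d\ge0$ such that every $P$-matrix of order $n$ that is
sign-symmetric up to dispersal $d$ is stable. No pair has dispersal greater
than $n/2$, so Carlson's theorem says that $d(n)\le\lfloor n/2\rfloor$. The
examples of~\cite{Ho1} give $d(n)\ge2$ for $n\ge44$. The function $d(n)$ is
nondecreasing, since passing from $A$ to $\diag(A,1)$ preserves both the
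hypotheses and instability.

\subsection{Complementary minors are not needed}

A small addition to Carlson's proof~\cite{C2} lowers the bound for even $n$.

\stmt{Proposition 6}{$d(n)\le\lfloor(n-1)/2\rfloor$.}

\pf Let $n=2k$, and let $A$ be a $P$-matrix that is sign-symmetric up to
dispersal $k-1$. For $X=\diag(x_1,\dots,x_n)$ and
$x^\alpha:=\prod_{j\in\alpha}x_j$, the Cauchy--Binet formula gives
\[
\det(I+iXA)\det(I-iXA)=\det(I+(XA)^2)
=\sum_{\#\alpha=\#\beta}x^\alpha x^\beta A[\alpha,\beta]A[\beta,\alpha].
\]
The terms of dispersal $k$ make up the coefficient of $x_1\cdots x_n$. Computed
from the left side, this coefficient is
\[
(-1)^k\sum_\alpha(-1)^{\#\alpha}A[\alpha]\,A[\set n\setminus\alpha].
\]
Both signs occur in this sum. By the Cauchy--Schwarz inequality, its modulus is
therefore strictly less than $\sum_\alpha A[\alpha]^2$, the contribution of
dispersal $0$ at $X=I$. All other terms are nonnegative, so $\det(I+A^2)>0$.

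The same holds for $DA$, for every positive diagonal matrix $D$. Hence no $DA$
has an eigenvalue on the imaginary axis. For $D=\diag(\eta,\dots,\eta^n)$ and
$\eta\to0+$, the eigenvalues of $DA$ are asymptotic to
$\eta^jA[\set j]/A[\set{j-1}]$, so $DA$ is stable for small $\eta$. This is the
scaling of Fisher and Fuller~\cite{FF}. Moving $D$ to $I$ along a segment shows
that $A$ is stable.\done

\subsection{Trees of $3\times3$ blocks}

The lower bound comes from attaching many copies of one small block to a single
index. A minor of dispersal $d$ is nonprincipal in at most $d$ of the copies,
whereas all copies contribute to the characteristic polynomial.

Fix $b\in(0,1)$, put $\delta:=(1-b^2)/b$, and let
\[
G=G(x,y):=\begin{pmatrix}b&1&b\\b&1+x&b\\1&b&1+y\end{pmatrix},
\]
with rows and columns indexed by $0,1,2$. Its minors of orders $2$ and $3$ are
\[
\begin{array}{lll}
G[01]=bx,&G[01,02]=0,&G[02,01]=b^2-1,\\
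G[02]=by,&G[01,12]=-bx,&G[12,01]=b^2-1-x,\\
G[12]=(1+x)(1+y)-b^2,\quad&G[02,12]=1+y-b^2,\quad&G[12,02]=by,
\end{array}
\]
and $\det G=bxy$. Consequently, for $x,y,x',y'\ge0$ and every pair
$\alpha,\beta$,
\begin{equation}\label{gsign}
G(x,y)[\alpha,\beta]\;G(x',y')[\beta,\alpha]\ge0 .
\end{equation}
Moreover, for $x,y\ge0$ and $\alpha,\beta\subseteq\{1,2\}$ of equal size, one
has $G[\alpha,\beta]>0$ and
\begin{equation}\label{gratio}
\frac{G[0\alpha,0\beta]}{G[\alpha,\beta]}\ge
\begin{cases}0&\text{if }\alpha=\beta,\\-\delta&\text{if }\alpha\ne\beta.
\end{cases}
\end{equation}

To {\em attach a block of weight $\gamma>0$\/} at an index $r$ of a matrix,
append two zero rows and columns. Then add $\diag(\gamma,1,1)\,G(0,0)$ to the
principal submatrix indexed by $r$ and the two new indices. A {\em tree
matrix\/} $T$ is obtained from $G(0,0)$ by finitely many successive attachments
at indices other than $0$.

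Let $\gamma_r$ be the largest weight attached at $r$, with $\gamma_r:=0$ if
there is none. Call a real diagonal matrix $\Delta$ {\em $d$-admissible\/} for
$T$ if $\Delta(0,0)=0$ and $\Delta(r,r)\ge d\delta\gamma_r$ for all $r\ne0$.

\stmt{Proposition 7}{Let $d\ge0$, and let $\Delta,\Delta'$ be $d$-admissible
for a tree matrix $T$. Then
\[
(T+\Delta)[\alpha,\beta]\;(T+\Delta')[\beta,\alpha]\ge0
\]
for all pairs of dispersal at most $d$. If also $\Delta(r,r)>0$ for all
$r\ne0$, then $T+\Delta$ is a $P$-matrix.}

\pf Use induction on the number of attachments, for all $d$ at once. For
$T=G(0,0)$, the claims follow from (\ref{gsign}) and the list of minors.

Suppose that $T$ arises from $T_0$ by attaching a block of weight $\gamma$ at
$r$. Let $H$ and $H'$ be the sums of $T_0$ with the restrictions of $\Delta$
and $\Delta'$ to the old indices. Let $G:=G(x,y)$ and $G':=G(x',y')$, where
$x,y$ and $x',y'$ are the entries of $\Delta$ and $\Delta'$ at the two new
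indices. Split $\alpha$ and $\beta$ into old parts $\alpha_0,\beta_0$ and new
parts $\alpha_1,\beta_1$, and identify the new parts with subsets of $\{1,2\}$.
By symmetry, assume $\#\alpha_1\ge\#\beta_1$.

{\em Case 1: $\#\alpha_1=\#\beta_1$.} Taking a Schur complement gives
\begin{equation}\label{elim}
(T+\Delta)[\alpha,\beta]=G[\alpha_1,\beta_1]\cdot
\Big(H+\gamma\,\frac{G[0\alpha_1,0\beta_1]}{G[\alpha_1,\beta_1]}\,
e_re_r^T\Big)[\alpha_0,\beta_0],
\end{equation}
and similarly for $(T+\Delta')[\beta,\alpha]$. The first factors are positive.
If $\alpha_1=\beta_1$, then by (\ref{gratio}) the modified diagonals are still
$d$-admissible for $T_0$. If $\alpha_1\ne\beta_1$, they are $(d-1)$-admissible,
and the pair $\alpha_0,\beta_0$ has dispersal at most $d-1$. In both cases the
inductive hypothesis applies. With $\alpha=\beta$, formula (\ref{elim}) also
gives the assertion about principal minors.

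{\em Case 2: $\#\alpha_1>\#\beta_1$.} Among the old columns, the rows
$\alpha_1$ are nonzero only in column $r$. So the first minor vanishes unless
$r\in\beta_0$ and $\#\alpha_1=\#\beta_1+1$. In that case, Laplace expansion
along the rows $\alpha_1$, respectively the columns $\alpha_1$, gives
\begin{align*}
(T+\Delta)[\alpha,\beta]&=\pm\,G[\alpha_1,0\beta_1]\;
H[\alpha_0,\beta_0\setminus\{r\}],\\
(T+\Delta')[\beta,\alpha]&=\pm\,\gamma\,G'[0\beta_1,\alpha_1]\;
H'[\beta_0\setminus\{r\},\alpha_0],
\end{align*}
with the same sign in both lines. The pair $\alpha_0,\beta_0\setminus\{r\}$ has
dispersal at most $\#(\alpha_0\setminus\beta_0)+1\le\#(\alpha\setminus\beta)$.
The product is therefore nonnegative by (\ref{gsign}) and the inductive
hypothesis.\done

\subsection{Tree matrices yield unstable examples}

For $q$ in the open upper half plane, put
\[
w(q):=\frac{\det G(q,q)}{G(q,q)[12]}=\frac{bq^2}{(1+q)^2-b^2},\qquad
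\phi(q):=\arg\frac{q}{q+1-b}+\arg\frac{q}{q+1+b}.
\]
Then $\phi$ is a continuous argument of $w$. It satisfies $\phi(q)\to0$ as
$q\to\infty$, and $\phi(q)-2\arg q\to0$ as $q\to0$.

Fix $d\in\N$ and $z=e^{i\theta}$ with $0<\theta<\pi$. A {\em chain\/} is a
sequence $q_0,\dots,q_h$ in the open upper half plane of the form
\[
q_0=\zeta_0,\qquad q_k=g_k\big(d\delta+m_kw(q_{k-1})\big)+\zeta_k
\quad(1\le k\le h),
\]
where $g_k>0$, $m_k\in\N$ and $0<\arg\zeta_k<\theta$. The last condition means
that $\zeta_k=\eta_k+\rho_kz$ with $\eta_k,\rho_k>0$.

\stmt{Proposition 8}{If some chain satisfies $\phi(q_h)>\pi+\theta$, then $-z$
is an eigenvalue of a real $P$-matrix that is sign-symmetric up to dispersal
$d$. For $h=1$, this matrix has order $4m_1+3$.}

\pf Increasing $\rho_h$ sends $q_h$ to infinity within the upper half plane.
So one may assume $\phi(q_h)=\pi+\theta$, that is, $w(q_h)=-\rho z$ for some
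$\rho>0$.

Give the indices $1$ and $2$ of $G(0,0)$ level $h$. At every index of level
$k\ge1$, attach $m_k$ blocks of weight $g_k$, and give the new indices level
$k-1$. Call the result $T$. With $g_0:=0$, let the diagonal matrices $\Delta$
and $D$ have the entries $d\delta g_k+\eta_k$ and $\rho_k$ at level $k$, and
the entries $0$ and $\rho$ at the index $0$. By Proposition 7, $T+\Delta$ is a
$P$-matrix that is sign-symmetric up to dispersal $d$. So is
$D^{-1}(T+\Delta)$.

Eliminate the levels $0,1,\dots,h-1$ from $T+\Delta+zD$, in this order, as in
(\ref{elim}). When the lower levels are gone, the total amount added to the
diagonal at an index of level $k$ is $q_k$. The matrix left at the end is
$G(q_h,q_h)+\rho z\,e_0e_0^T$. Its determinant is
$((1+q_h)^2-b^2)(w(q_h)+\rho z)=0$. Hence $-z$ is an eigenvalue of
$D^{-1}(T+\Delta)$.\done

\medskip
The first application is that every $\theta$ can be reached. Call
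$\psi\in(0,\pi)$ {\em attainable\/} if there are chains whose last terms tend
to $0$ while their arguments tend to $\psi$. Every $\psi<\theta$ is attainable
with $h=0$. If $\psi<\pi/2$ is attainable, then so is $2\psi$. Indeed, start
from a chain for which $\phi(q_h)$ is close to $2\psi$. Extend it with
$m_{h+1}$ large, then $g_{h+1}$ small, and then $\zeta_{h+1}$ smaller still.
Hence all $\psi\in(0,\pi)$ are attainable. Taking $2\psi>\pi+\theta$ gives a
chain as required in Proposition 8.

The second application is that $h=1$ and $m_1=38d$ suffice for instability. Put
$\kappa:=1-b^2$. As $b\to1$,
\[
\frac{\delta+38\,w(3i\kappa/10)}{\kappa}\;\longrightarrow\;
1+38\,\frac{(3i/10)^2}{1+3i/5}=\frac{-1030+1026\,i}{680},
\]
and the argument of the limit lies in $(3\pi/4,\pi)$. Fix $b$ close to $1$.
Then fix $q_0$ close to $3i\kappa/10$, with $0<\arg q_0<\pi/2$, so that
\[
\frac{3\pi}4<\arg\big(\delta+38\,w(q_0)\big)<\pi .
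\]
Choose $\theta\in(\arg q_0,\pi/2)$. If $g_1$ is small and $\zeta_1$ is much
smaller, then $\phi(q_1)>3\pi/2>\pi+\theta$. Proposition 8 now gives a matrix
of order $152d+3$ with the eigenvalue $-z$, whose real part is negative. Thus
\[
d(152d+3)\ge d+1\qquad\text{for all }d\ge1 .
\]
This also holds for $d=0$, since $I+3\Pi$ is an unstable $P$-matrix when $\Pi$
is a cyclic permutation matrix of order $3$. Monotonicity of $d(n)$,
Proposition 6 and the Corollary complete the proof of the following answer to
question 2.

\stmt{Theorem 2}{For all $n\ge3$,
\[
\frac{n-2}{152}\le d(n)\le\Big\lfloor\frac{n-1}2\Big\rfloor .
\]
The first values are $d(3)=d(4)=1$ and $d(5)=d(6)=2$. Moreover, for every fixed
$d$, each number in $\C\setminus(-\infty,0]$ is an eigenvalue of some real
$P$-matrix that is sign-symmetric up to dispersal $d$.\done}

\section{Open problems}

\begin{description}
\item[\rm 1.] Theorem 2 determines $d(n)$ only up to a constant factor. Does
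$d(n)/n$ converge, and if so, to what limit? The first undecided value is
$d(7)\in\{2,3\}$.
\item[\rm 2.] The matrices of Section 8 are not claimed to be $\tau$-matrices.
Is there a fixed $d$ such that every nonsingular $\tau$-matrix that is
sign-symmetric up to dispersal $d$ is stable?
\item[\rm 3.] The matrices $A_{n,t,0,c}$ are limits of strict GKK
$\tau$-matrices. Whether the same is true of the Toeplitz matrices
of~\cite{Ho1}, as asked in~\cite{Ho2,HS}, is not decided here.
\end{description}

\end{document}
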